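\documentclass[aps,preprint,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\MM}{{\mathcal M}}
\begin{document}

\title{The MSSM Higgs Mass at Large Stop Mixing:\\ the Leading Three-Loop Yukawa--QCD Terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the Minimal Supersymmetric Standard Model (MSSM), a 125 GeV Higgs boson and relatively light stops together require large stop mixing. The three-loop correction of order $y_t^6g_3^2$ to the Higgs quartic coupling is a polynomial of degree six in the mixing parameter. We calculate its two leading coefficients. They are given as explicit convergent integrals for arbitrary squark masses, flavor structure, phases and gluino mass, and in closed form for a degenerate spectrum. The lower coefficients are not calculated.
\end{abstract}

\maketitle

\section{Introduction}

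The Higgs boson mass was first measured in 2012, and it is now known to about one part in a thousand. In the MSSM it is not a free parameter. At tree level it cannot exceed $M_Z$, and loops of tops and stops must supply the difference \cite{OneLoop}. Pierce's lectures \cite{Pierce} used the leading logarithm of these loops to argue that the stops must be heavy, or else strongly mixed. Strong mixing is the option that keeps the stops closest to the weak scale. How well do we know the Higgs mass there?

We first review what is known and state our result. We then derive it for a general squark sector. Finally we evaluate it for degenerate masses, test it, and estimate its size.

\section{Why three loops?}

\subsection{What is known?}

Below the superpartner masses we use the Standard Model (SM), with $V=\frac12\lambda|H|^4$ and $m_h^2\simeq\lambda v^2$, $v=246$ GeV. (The $\lambda$ of Ref.~\cite{Pierce} is half of ours.) Define
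\begin{equation}
\kappa=\frac1{16\pi^2},\qquad h_t=y_t\sin\beta,\qquad X_t=A_t-\mu\cot\beta,\qquad x_t=\frac{X_t}{M},
\end{equation}
with $M$ a common stop mass. At one loop the stops shift $\lambda$ by $\kappa h_t^4(6x_t^2-x_t^4/2)$. This peaks at $x_t^2=6$, so high powers of $x_t$ are far from small in the interesting region.

The two-loop corrections involving the Yukawa couplings and $g_3$ are known \cite{EZ,BGSS,PVV,BPS}; Ref.~\cite{Review} is a review. At three loops, the matching condition has been calculated at order $y_t^4g_3^4$ \cite{Harlander}. At order $y_t^6g_3^2$, the logarithms of $M/m_t$ follow from the renormalization group (RG), and they largely cancel against those of order $y_t^4g_3^4$ \cite{MartinLogs,DLW}. This is a good reason to want the $y_t^6g_3^2$ matching condition as well.

The closest work is that of Kwasnitza, St\"ockinger and Voigt \cite{KSV,KS}, from whom we take the idea of organizing the matching by powers of $x_t$. When written in terms of MSSM couplings, the $y_t^6g_3^2$ correction has degree at most six in $x_t$ \cite{KS}. When written in terms of SM couplings it also has an $x_t^7$ term, which Ref.~\cite{KS} relates to lower-loop quantities. The coefficients of the degree-six polynomial need a three-loop calculation, and to our knowledge none has been obtained. Martin's general three-loop effective potential \cite{Martin3} implicitly contains the vacuum graphs we need. We are not aware that this matching condition has been extracted from it, and our calculation does not use it.

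\subsection{What is new here?}

Our general result is Eq.~(\ref{eq:master}). When the stop and gluino masses all equal $M$, it becomes
\begin{equation}
\delta\lambda=\kappa^3h_t^6g_3^2\left[c_6\,|x_t|^6+c_5\,|x_t|^4\,{\rm Re}\,x_t+{\mathcal O}(x_t^4)\right],
\label{eq:result}
\end{equation}
\begin{align}
c_6&=\frac{3451}{8}\zeta_3-\frac{6097}{12}+\frac43L+4L^2,\label{eq:c6}\\
c_5&=960\,\zeta_3-\frac{3436}{3}+\frac{184}{3}L+40L^2.\label{eq:c5}
\end{align}
Here $L=\ln(Q^2/M^2)$ and $Q$ is the matching scale. At $Q=M$, $c_6\simeq10.45$ and $c_5\simeq8.64$.

The coupling $\lambda$ is in the $\overline{\rm MS}$ scheme. All parameters on the right, including those in the lower-order terms, are MSSM parameters in the $\overline{\rm DR}'$ scheme \cite{DRprime}. The gluino mass $M_3$ is chosen real and positive. We neglect the electroweak gauge couplings and powers of $v/M$.

Powers of $X_t$ are counted with the trilinear couplings of the \emph{heavy} Higgs doublet held fixed. With this convention, $c_6$ and $c_5$ do not depend on $\mu$, $M_A$, $\tan\beta$ or the other squark masses.\footnote{For stops the heavy doublet's trilinear is $h_t(X_t\cot\beta+\mu/\sin^2\beta)$. Holding $\mu$ fixed instead would add terms that vanish as $\cot\beta\to0$.}

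\section{A shortcut through the diagrams}

\subsection{Which graphs matter?}

Collect all squarks into a column $\phi$ of color triplets. Let $\sigma=+1$ on left-handed and $\sigma=-1$ on right-handed squarks. Write the light doublet as $H=(H_1+iH_2,H_3+iH_4)^T/\sqrt2$. The scalar potential contains
\begin{equation}
\phi^\dagger\MM\phi+\frac{g_3^2}{2}\left(\phi^\dagger\sigma T^c\phi\right)^2,\qquad
\MM=m^2+a(H),\qquad a(H)=\sum_IH_Ia_I .
\end{equation}
The soft mass matrix $m^2$ is positive and commutes with $\sigma$. The trilinear matrices $a_I$ are Hermitian and anticommute with $\sigma$. Apart from gauge invariance, they are arbitrary. Let $n_I$ be $M_3$ times the quark Yukawa matrices, arranged like the $a_I$. For stops, $n_I$ is $a_I$ with $X_t\to M_3$.

We want the terms of order $g_3^2a^6$ and $g_3^2a^5n$. A few observations remove most of the graphs.
\begin{enumerate}
\item An $F$-term quartic, a Higgsino line, a heavy Higgs line or a closed quark loop uses at least two Yukawa-type couplings other than $a$. The same holds for mixing with the heavy doublet. These contribute at most four powers of $a$.
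\item A single quark Yukawa vertex must therefore lie on a quark line that is closed off by a gluino.
\item A gluon or $D$-term joining two separate color loops gives $\tr T^c=0$.
\item The tree-level mass parameter of $H$ is tuned against loop corrections, so inserting it costs another loop. The internal Higgs line is massless.
\item The $\epsilon$-scalars of dimensional reduction enter only through a massless tadpole on a squark line, which vanishes. No scheme conversion is needed at these orders.
\end{enumerate}
What is left in the effective potential is a single squark loop, crossed by one Higgs line, with one SUSY-QCD correction. We write
\begin{equation}
V=\kappa N_c\left[V_0+\eta V_g+\kappa V_a-\kappa\eta\,(W_6+W_5)\right],\qquad\eta=\kappa C_Fg_3^2,
\end{equation}
with $N_c=3$ and $C_F=4/3$. Only the part of order $H^4$ is needed.

\subsection{Building blocks}

We work in Euclidean space with $d=4-2\epsilon$. The symbol $\int_p$ means $\int d^dp/\pi^{d/2}$ with the usual $\overline{\rm MS}$ factor. In four dimensions it is $\int_0^\infty u\,du$, with $u=p^2$. For a squared mass $x$, let $G_x=1/(u+x)$ and $\ell_x=\ln(1+u/x)$. We need three one-loop integrals:
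\begin{align}
\int_kG_x(k)&=-\frac x\epsilon+A_x, & A_x&=x\Big(\ln\frac{x}{Q^2}-1\Big),\nonumber\\
B_x\equiv\int_k\frac{G_x(k)}{(p-k)^2}&=\frac1\epsilon+b_x, & b_x&=2-\ln\frac x{Q^2}-\Big(1+\frac xu\Big)\ell_x,\\
E_x\equiv\int_kG_x(k)G_x(p-k)&=\frac1\epsilon+e_x, & e_x&=-\int_0^1d\xi\,\ln\frac{x+\xi(1-\xi)u}{Q^2},\nonumber
\end{align}
up to ${\mathcal O}(\epsilon)$. A subscript 3 means $x=M_3^2$. Without a subscript, these are functions of the matrix $\MM$.

For matrices $X,Y$ and a symmetric function $F$, define
\begin{equation}
X_d=\frac{X+\sigma X\sigma}2,\quad
\langle X,Y\rangle=\frac12\sum_I\tr(a_IXa_IY),\quad
\langle F\rangle=\frac12\sum_{I,i,j}|(a_I)_{ij}|^2F(x_i,x_j).
\end{equation}
The last expression is written in the eigenbasis of $\MM$, with eigenvalues $x_i$. A prime on a bracket means that one $a_I$ is replaced by $n_I$ and the real part is taken.

The one-loop potential is $V_0=\int_p\tr\ln(u+\MM)$. The two-loop graph with a Higgs line is $V_a=-\int_p\langle G,B\rangle$.

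In Feynman gauge the squark self-energy is $\eta\Sigma$. The gluon contributes $2(\MM-u)b+A$ to $\Sigma$, and the $D$-term contributes $\sigma A\sigma$. Adding the quark--gluino loop,
\begin{equation}
\Sigma=2(\MM-u)b+2A_d+s_3,\qquad s_3=2(u+M_3^2)b_3-2A_3 .
\label{eq:Sigma}
\end{equation}
The bare expression has the same form, with the poles restored.

The quark--gluino loop with one Yukawa vertex corrects the trilinear coupling. For squark momenta $p,p'$ and Higgs momentum $q=p-p'$,
\begin{equation}
\delta a_I=-4\eta\,n_I\int_l\frac{(l-p)\cdot(l-p')\,G_3(l)}{(l-p)^2(l-p')^2}
=-2\eta\,n_I\left[B_3(p)+B_3(p')-q^2Y(p,p')\right],
\label{eq:vertex}
\end{equation}
where $Y(p,p')=\int_lG_3(l)/[(l-p)^2(l-p')^2]$.

Closing these into vacuum graphs gives the known two-loop QCD term \cite{BGSS}, at the orders $a^4$ and $a^3n$ that we need:
\begin{equation}
V_g=-2\tr\Big[\MM^2\Big(\ln^2\frac{\MM}{Q^2}-4\ln\frac{\MM}{Q^2}+5\Big)\Big]+\tr A_d^2+\int_p\tr\left[s_3G-4b_3\,n(H)G\right].
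\label{eq:Vg}
\end{equation}

\subsection{Six trilinears}

There are two ways to correct $V_a$ without a Yukawa vertex. Inserting Eq.~(\ref{eq:Sigma}) on either squark line contributes $-2\int_p\langle G\Sigma G,B\rangle$ to $W_6$. Alternatively, a gluon or a $D$-term can cross the Higgs line.

In the crossed graph, label the squark momenta
\begin{equation}
p_1=l,\quad p_2=l+k,\quad p_3=l+k+q,\quad p_4=l+q,
\end{equation}
with $k$ the gluon momentum and $q$ the Higgs momentum. The gluon does not change mass eigenstates. So lines 1 and 2 share a squared mass $x$, and lines 3 and 4 share $y$. With $D_i$ the inverse propagators, the exchange kernel is
\begin{equation}
\frac{(p_1+p_2)\cdot(p_3+p_4)}{k^2}-\sigma\otimes\sigma
=\frac{D_1+D_2+D_3+D_4-2q^2-2(x+y)}{k^2}-(1+\sigma\otimes\sigma).
\label{eq:kernel}
\end{equation}
Take the pieces in turn.
\begin{itemize}
\item Each $D_i$ cancels a squark line. Together they give $4\int_p\langle GB,B\rangle$.
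\item The $q^2$ cancels the Higgs line and gives $-2\int_p\langle E,E\rangle/u$.
\item The contact term gives $-\int_p\sum_I\tr({\mathcal B}_{I,d})^2/u$, where ${\mathcal B}_I=\int_lG(l+p)a_IG(l)$. The pole of ${\mathcal B}_I$ is proportional to $a_I$, so ${\mathcal B}_{I,d}$ is finite.
\item The remainder is $-2\langle(x+y)T\rangle$, with the scalar tetrahedron
\begin{equation}
T(x,y)=\int_{l,k,q}\frac1{D_1D_2D_3D_4\,k^2q^2}.
\end{equation}
\end{itemize}
After renormalization, discussed next, the sum is
\begin{align}
W_6&=\int_p\Big\{2\langle K,b\rangle-\frac2u\langle e,e\rangle-\frac1u\sum_I\tr({\mathcal B}_{I,d})^2\Big\}-2\big\langle(x+y)T\big\rangle,\label{eq:W6}\\
K&=G\,(4ub-2A_d-s_3)\,G .\nonumber
\end{align}

\subsection{Where did the poles go?}

Minimal subtraction can be carried out one integral at a time, using the $R$-operation \cite{CK}. It commutes with the algebra above, since no factor of $d$ appeared in any numerator. The $H^4$ terms have no overall divergence. The tetrahedron has no subdivergences. Its overall pole is mass independent, and $\langle x+y\rangle$ has no $H^4$ term.

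Every other integral consists of two disjoint one-loop subgraphs inside one more integration. Subtracting those subgraphs replaces each by its finite part, as in Eq.~(\ref{eq:W6}).

This leaves the two-loop squark mass subdivergence, which appears as a logarithmic divergence at large $u$. Let a superscript denote the order in $H$. At large $u$,
\begin{equation}
b^{(4)}\to\frac{A^{(4)}}u,\qquad e^{(4)}\to\frac{2A^{(4)}}u,\qquad
K^{(0)}\to\frac{2b_\infty}u,\qquad K^{(4)}\to\frac{2A^{(4)}}{u^2}.
\end{equation}
Here $b_\infty$ is the massless bubble, the common limit of $b^{(0)}$, $e^{(0)}$ and $b_3$. Terms with powers of $H$ on both sides of a bracket fall as $1/u^3$, up to logarithms.

The first two terms in the braces of Eq.~(\ref{eq:W6}) therefore approach $+8$ and $-8$ times $\langle A^{(4)},1\rangle b_\infty/u^2$. They cancel, in $d$ dimensions as well as in four, and so do their two-loop counterterms. Hence the $H^4$ part of Eq.~(\ref{eq:W6}) can be integrated in four dimensions, provided the terms are added at the same $u$. The cancellation agrees with the absence of a Yukawa--QCD term in the two-loop RG equations for the squark masses \cite{MV}.

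\subsection{The tetrahedron}

We use integration by parts \cite{CT}. Insert $\frac{\partial}{\partial q}\cdot q$ in the triangle formed by the Higgs line and lines 1 and 2, holding $p_3$ and $p_4$ fixed. The identity $2q\cdot(q-p_4)=q^2+D_1-D_4+y-x$, and its partner for lines 2 and 3, give
\begin{equation}
(x-y)\,\partial_xT=\int_p\frac{(\partial_xE_x)E_y}{u}-2\int_pG_x(\partial_xB_x)B_y-2\epsilon T .
\end{equation}
One derivative with respect to $y$ makes every integral finite. Using $\partial_xb_x=-\ell_x/u$,
\begin{equation}
\partial_y\left[(x-y)\partial_xT\right]=\Psi(x,y)\equiv\int_0^\infty du\left[(\partial_xe_x)(\partial_ye_y)-\frac{2\ell_x\ell_y}{u(u+x)}\right].
\end{equation}
Since $\partial_xT$ is regular at $y=x$,
\begin{equation}
\partial_xT(x,y)=-\int_0^1d\xi\;\Psi\big(x,\,x+\xi(y-x)\big).
\label{eq:T}
\end{equation}
Because $T$ is symmetric, this fixes it up to a constant, which drops out.

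\subsection{Five trilinears}

Now insert Eq.~(\ref{eq:vertex}) in $V_a$. At an external leg $q=0$, so $\delta G=4\eta\,b_3\,Gn(H)G$. At either end of the internal Higgs line, the factor $q^2$ multiplying $Y$ cancels the Higgs propagator. The $p$ and $p'$ integrals of that term then become two bubbles at the gluino momentum. Thus
\begin{equation}
W_5=\int_p\Big\{8b_3\langle Gn(H)G,b\rangle-8b_3\langle G,b\rangle'+4G_3\langle b,b\rangle'\Big\}.
\label{eq:W5}
\end{equation}
Renormalization works as before. The last two terms approach $\mp8\langle A^{(4)},1\rangle'b_\infty/u^2$ and cancel, so the integral converges.

\subsection{Normalizing the Higgs field}

The quartic read off from $V$ must be divided by $Z^2$, where $Z$ is the coefficient of the Higgs kinetic term. At $H=0$ the inverse Higgs propagator is $q^2-\frac12\kappa N_c\langle\Pi\rangle$, with $\Pi=\int_pG_x(p)G_y(p+q)$ at lowest order. We write
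\begin{equation}
Z=1+\tfrac12\kappa N_c(Z_0+\eta Z_1),\qquad Z_0=\langle w_0\rangle,\qquad Z_1=\langle w_6\rangle+\langle w_5\rangle' .
\end{equation}
In four dimensions the angular average of $G_y(p+q)$ is $G_y-q^2yG_y^3+\dots$, so $w_0=\int_pyG_xG_y^3$.

Equations (\ref{eq:Sigma}) and (\ref{eq:kernel}) apply again, and the contact term now vanishes. The correction to $\Pi$ is $\eta$ times
\begin{equation}
\Big[\int_pK_x(p)G_y(p+q)+(x\leftrightarrow y)\Big]-2(x+y+q^2)J(q^2),
\end{equation}
with $J=\int_{l,k}1/(D_1D_2D_3D_4k^2)$. Therefore
\begin{equation}
w_6=\int_p\left(yK_xG_y^3+xK_yG_x^3\right)+2J(0)+2(x+y)J'(0).
\label{eq:w6}
\end{equation}
To expand $J$, use $2p_1\cdot p_2=p_1^2+p_2^2-k^2$ in the cross term. With $b_{xy}=(b_y-b_x)/(x-y)$,
\begin{equation}
J(0)=\int_pG_xG_yb_{xy},\qquad
J'(0)=-\int_p\left(2yG_xG_y^3b_{xy}+uG_xG_y^2\,\partial_yb_{xy}\right)-\frac12\Big(\int_pG_xG_y^2\Big)^2 .
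\end{equation}

The vertex correction needs more care. The slope of $\Pi$ involves $Y(p,p)$, which is infrared divergent. Integration by parts gives
\begin{equation}
(u+M_3^2)\,Y(p,p)=-(1-2\epsilon)B_3+2M_3^2\,\partial B_3/\partial M_3^2 .
\end{equation}
The pole has to cancel against an ultraviolet counterterm of the SM.

Only one such counterterm reaches fifth order in $a$. It is the $\lambda y_{\rm SM}^2$ term in the renormalization of $\lambda$, because $\lambda$ contains $a^4$ and $y_{\rm SM}$ contains $g_3^2a$. (The terms without $\lambda$ reach at most $a^3$, and the $\lambda^2$ term is of higher order.) Its effect is to add $\kappa N_c\tr(y_{\rm SM}^\dagger y_{\rm SM})/\epsilon$ to $Z$. The part of $y_{\rm SM}$ linear in $a$ is the gluino--squark triangle, $-2\eta M_3a_{ij}\int_pG_iG_jG_3$, kept in $d$ dimensions. So the counterterm replaces $Y(p,p)$ by the finite combination
\begin{equation}
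\hat Y=Y(p,p)+\frac{G_3}\epsilon=G_3\Big[\ln\frac{M_3^2}{Q^2}+\Big(1-\frac{M_3^2}u\Big)\ell_3\Big],
\end{equation}
and
\begin{equation}
w_5=-4\int_p\left[b_3\left(yG_xG_y^3+xG_yG_x^3\right)+G_xG_y\hat Y\right].
\label{eq:w5}
\end{equation}

Putting the pieces together, the three-loop terms of order $g_3^2a^6$ and $g_3^2a^5n$ are
\begin{equation}
\boxed{\;\delta\lambda=-\frac{2\kappa^3N_cC_Fg_3^2}{|H|^4}\Big[W_6+W_5+N_c\left(V_0Z_1+V_gZ_0\right)\Big]_{H^4}\;}
\label{eq:master}
\end{equation}
Here $Z_0$ and $Z_1$ are evaluated at $H=0$, and the $H^4$ term is extracted under the integral signs. Nothing was assumed about the squark masses, flavor mixing or phases. In particular, Eq.~(\ref{eq:master}) includes sbottoms and mixed stop--sbottom terms.

\section{A degenerate spectrum}

\subsection{Setting up}

Keep only the stop trilinear $a=h_tX_t$, and take $m_Q=m_U=M_3=M$. We first set $Q=M=1$. The stops have squared masses $1\pm\delta$ with $\delta=a|H|$, while $\tilde b_L$ stays at 1. We take $X_t$ real and define $\rho=M_3/X_t$. For complex $X_t$, the primed brackets produce the factor $|x_t|^4\,{\rm Re}\,x_t$ of Eq.~(\ref{eq:result}).

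For any function $X$ of $\MM$, let $X^{[n]}=(-\partial_x)^nX/n!$ at $x=1$. Its matrix elements are
\begin{equation}
X_{LL}=X_{RR}=X+\delta^2X^{[2]}+\delta^4X^{[4]},\qquad X_{LR}=-\delta X^{[1]}-\delta^3X^{[3]},\qquad X_{bb}=X.
\end{equation}
Since $\langle X,Y\rangle=\frac12a^2[(X_{LL}+X_{bb})Y_{RR}+(X\leftrightarrow Y)]$, its $a^2\delta^4$ coefficient is
\begin{equation}
\tfrac32\left(X^{[4]}Y+XY^{[4]}\right)+X^{[2]}Y^{[2]}.
\label{eq:rule}
\end{equation}
From now on $V_{0}$ and $V_g$ denote coefficients of $\delta^4$, and $V_a$, $W_6$, $W_5$ denote coefficients of $a^2\delta^4$. Also $Z_0=2a^2w_0$ and $Z_1=2a^2(w_6+\rho w_5)$.

Put $z=1/(1+u)$ and $\ell=-\ln z$, so that $\int_p=\int_0^1dz\,(1-z)/z^3$. Then $G^{[n]}=z^{n+1}$, $A^{[2]}=\frac12$, $A^{[4]}=\frac1{12}$, and
\begin{equation}
b=2-\frac\ell{1-z},\quad b^{[1]}=\frac\ell u,\quad b^{[2]}=\frac z2,\quad b^{[3]}=\frac{z+z^2}6,\quad b^{[4]}=\frac{z+z^2+z^3}{12}.
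\end{equation}
Every $z$ integral below follows from
\begin{equation}
\int_0^1z^n\ell^j\,dz=\frac{j!}{(n+1)^{j+1}},\qquad
\int_0^1\frac{z^n\ell^2}{1-z}\,dz=2\Big(\zeta_3-\sum_{i=1}^n\frac1{i^3}\Big).
\end{equation}
For example, $\int_pz^4b=\frac1{12}$ and $\int_pz^5b=\frac1{18}$.

For the equal-mass bubble, $e^{[n]}=f_n/n$ with $f_n=\int_0^1d\xi\,[1+\xi(1-\xi)u]^{-n}$. With $u=4\sinh^2\theta$ and primes denoting $d/du$,
\begin{equation}
f_1=\frac\theta{\sinh\theta\cosh\theta},\qquad f_2=\frac{2(1+f_1)}{u+4},\qquad f_{n+1}=f_n+\frac{uf_n'}n,\qquad ue'=f_1-1.
\label{eq:f}
\end{equation}
Write $(fg)=\int_0^\infty fg\,du$. Two integrals are done directly. They use $\int_0^\infty\theta^2d\theta/(\sinh\theta\cosh\theta)=\frac78\zeta_3$, $\int_0^\infty\theta\,d\theta/\cosh^2\theta=\ln2$ and $\int_0^\infty\theta\,d\theta/\cosh^4\theta=\frac23\ln2-\frac16$:
\begin{equation}
(f_1f_1)=7\zeta_3,\qquad(f_2f_2)=\tfrac74\zeta_3+\tfrac12 .
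\end{equation}
Integrating by parts with Eq.~(\ref{eq:f}) gives the rest:
\begin{align}
(f_1f_2)&=\tfrac12(f_1f_1)=\tfrac72\zeta_3, &
(f_1f_3)&=(f_1f_2)-\tfrac12(f_2f_2)=\tfrac{21}8\zeta_3-\tfrac14,\nonumber\\
(f_1f_2')&=-\tfrac14(f_2f_2), &
(f_1f_4)&=(f_1f_3)-\tfrac14(f_2f_2)=\tfrac{35}{16}\zeta_3-\tfrac38 .
\end{align}

\subsection{Doing the integrals}

We evaluate the four terms of Eq.~(\ref{eq:W6}) in order. The first two are cut off at a common large value $u=U$, and $\Lambda=\ln U$.

\emph{First term.} The $\delta^0$, $\delta^2$ and $\delta^4$ coefficients of $K_{LL}=K_{RR}$ are
\begin{align}
K^{[0]}&=(2z-4z^2)b,\nonumber\\
K^{[2]}&=(6z^3-12z^4)b+8z^3\ell+z^2-2z^3,\\
K^{[4]}&=(10z^5-20z^6)b+16z^5\ell+\tfrac16z^2+\tfrac43z^3+3z^4-\tfrac{23}3z^5 .\nonumber
\end{align}
Equation (\ref{eq:rule}) then gives
\begin{multline}
\int_p\Big\{(30z^5-60z^6)b^2+\big(48z^5\ell+z^2+\tfrac72z^3+\tfrac{29}2z^4-36z^5\big)b+8z^4\ell+z^3-2z^4\Big\}\\
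=2\Lambda-\tfrac12\Lambda^2+\tfrac{1709}{24}-60\zeta_3 .
\label{eq:t1}
\end{multline}

\emph{Second term.} This is $-\frac32F_4-\frac12(f_2f_2)$, where $F_n=\int_0^Ue\,f_n\,du$. Equation (\ref{eq:f}) implies
\begin{equation}
nF_{n+1}=(n-1)F_n+U e(U)f_n(U)-\int_0^Uf_n(f_1-1)\,du .
\end{equation}
At large $U$ we have $e\to2-\Lambda$. For $n=1,2,3$, $Uf_n\to2\Lambda,\,2,\,1$ and $\int_0^Uf_n\,du\to\Lambda^2,\,2\Lambda,\,\Lambda+1$. Hence
\begin{gather}
F_2=4\Lambda-\Lambda^2-7\zeta_3,\qquad F_3=2\Lambda-\tfrac12\Lambda^2+2-\tfrac{21}4\zeta_3,\nonumber\\
F_4=\tfrac43\Lambda-\tfrac13\Lambda^2+\tfrac{29}{12}-\tfrac{35}8\zeta_3,
\end{gather}
and the second term is
\begin{equation}
-2\Lambda+\tfrac12\Lambda^2-\tfrac{31}8+\tfrac{91}{16}\zeta_3 .
\label{eq:t2}
\end{equation}

\emph{Third term.} Let a star denote convolution in momentum, and $B_{mn}=G^m*G^n$ at $\delta=0$. The chirality-diagonal entries of the bubble give
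\begin{equation}
\sum_I\tr({\mathcal B}_{I,d})^2=2a^2\left[2(G_{RR}*G_{LR})^2+(G_{bb}*G_{LR})^2\right].
\end{equation}
Its $a^2\delta^4$ coefficient is $4B_{12}(3B_{14}+2B_{23})$. Feynman parameters give $B_{12}=\frac12f_1$ and $3B_{14}+2B_{23}=\frac12f_3+\frac14f_2'$. So the third term is
\begin{equation}
-(f_1f_3)-\tfrac12(f_1f_2')=\tfrac5{16}-\tfrac{77}{32}\zeta_3 .
\label{eq:t3}
\end{equation}

\emph{Fourth term.} Expand $\Psi(1,1-\omega)=\sum_n\psi_n\omega^n$, where
\begin{equation}
\psi_n=(f_1f_{n+1})-2(n+1)\int_0^\infty z\ell\,b^{[n+1]}du .
\end{equation}
This gives
\begin{equation}
\psi_0=3\zeta_3,\quad\psi_1=\tfrac72\zeta_3-2,\quad\psi_2=\tfrac{21}8\zeta_3-\tfrac32,\quad\psi_3=\tfrac{35}{16}\zeta_3-\tfrac{277}{216}.
\end{equation}
By Eq.~(\ref{eq:T}), $\partial_xT(1,1-\omega)=-\sum_n\psi_n\omega^n/(n+1)$. Symmetry and dimensional analysis then fix, with $\tau=(x-y)/(x+y)$,
\begin{gather}
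T={\rm const}-6\zeta_3\ln\frac{x+y}2+t_1\tau^2+t_2\tau^4+\dots,\nonumber\\
t_1=3\zeta_3-\psi_1,\qquad t_2=\tfrac32\zeta_3-\psi_3 .
\end{gather}
For a symmetric $F$, Eq.~(\ref{eq:rule}) becomes $\frac18\partial_x^4F+\frac14\partial_x^2\partial_y^2F$. The fourth term is therefore
\begin{equation}
-\tfrac18\left(-9\zeta_3+2t_1+18t_2\right)=-\tfrac{325}{96}+\tfrac{179}{64}\zeta_3 .
\label{eq:t4}
\end{equation}

The cutoff drops out of the sum of Eqs.~(\ref{eq:t1}), (\ref{eq:t2}), (\ref{eq:t3}) and (\ref{eq:t4}), as it must.

The fifth-order term is shorter. Equation (\ref{eq:W5}) gives
\begin{equation}
W_5=-4\rho\int_p\Big\{b_3\big(15z^5b+6z^3b^{[2]}+3zb^{[4]}\big)-G_3\big[3bb^{[4]}+(b^{[2]})^2\big]\Big\}.
\end{equation}
At $M_3=M$ this is $-4\rho\int_0^1dz\,(1-z)(15z^2b^2+3zb-\frac14)$.

In Eq.~(\ref{eq:Vg}) the two traces give $-\frac56$, the $s_3$ term gives $\frac23$, and the last term gives $8\rho\int_pz^4b_3$. For the wave function, $2\int_pz^3K^{[0]}=-\frac19$, $J(0)=1$, $J'(0)=-\frac{13}{72}$ and $\int_pz^2\hat Y=\frac12$.

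To restore the scale, shift $b$, $b_3$ and $e$ by $L$, $A_x$ by $-xL$, and $\hat Y$ by $-LG_3$. Altogether,
\begin{gather}
W_6=\tfrac{6169}{96}-\tfrac{3451}{64}\zeta_3-\tfrac16L-\tfrac12L^2,\qquad
W_5=\rho\left(\tfrac{847}6-120\zeta_3-\tfrac{26}3L-5L^2\right),\nonumber\\
V_0=-\tfrac1{12},\qquad V_g=-\tfrac16+\rho\left(\tfrac23+\tfrac43L\right),\qquad V_a=-\tfrac14(1+L),\\
w_0=\tfrac16,\qquad w_6=\tfrac76,\qquad w_5=-\tfrac83+\tfrac23L .\nonumber
\end{gather}
Equation (\ref{eq:master}) now reads
\begin{equation}
c_6+\rho\,c_5=8\left[-W_6-W_5+\tfrac12(w_6+\rho w_5)-V_g\right],
\end{equation}
which gives Eqs.~(\ref{eq:c6}) and (\ref{eq:c5}).

\subsection{Other gluino masses}

The gluino mass enters only through $s_3$, $b_3$, $G_3$ and $\hat Y$. Keeping these general, with $r=M_3^2/M^2$ and $Q=M$, the same expressions give
\begin{align}
c_6(r)&=c_6(1)+2\int_p\left[s_3(r)-s_3(1)\right]\left(60z^6b+z^3+z^4+z^5\right),\\
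c_5(r)&=8\sqrt r\int_p\Big\{b_3\left(60z^5b+z^2+z^3+z^4\right)-G_3\left[(z+z^2+z^3)b+z^2\right]-2z^2\hat Y\Big\}.
\end{align}
For a light gluino, $c_6(0)=\frac{93}4+4\pi^2-\frac{389}8\zeta_3\simeq4.28$.

\subsection{Can we trust it?}

We have already seen the two-loop ultraviolet poles and the infrared pole cancel. There are three further tests.

First, the same building blocks must give the known two-loop result. Our $V_g$ yields $\kappa^2h_t^4g_3^2(\frac{16}3x_t^3-\frac43x_t^4)$ at $Q=M$. Ref.~\cite{BGSS} finds
\begin{equation}
\tfrac83\kappa^2y_{\rm SM}^4g_3^2\left(-12x_t-6x_t^2+14x_t^3+\tfrac12x_t^4-x_t^5\right).
\end{equation}
Substituting $y_{\rm SM}=h_t[1+\eta(1-x_t)]$ into their one-loop term removes the $x_t^5$ and reproduces both of our coefficients.

Second, $\psi_0=3\zeta_3$ reproduces the known logarithm $-6\zeta_3\ln x$ of the tetrahedron \cite{Vacuum}. The symmetry of $T$ also requires $\psi_2=\frac34\psi_1$. We did not impose this, and it holds.

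Third, the logarithms must obey the RG equations. With $\alpha=\kappa a^2/M^2$, the leading powers of $a$ in $\lambda$ are
\begin{equation}
\lambda=\frac{\kappa a^4}{M^4}\Big[-\frac12+\eta(P+\rho R)-\alpha\Big(1+\frac32L\Big)+\frac{\alpha\eta}{C_F}(c_6+\rho c_5)\Big].
\end{equation}
At $r=1$, Eq.~(\ref{eq:Vg}) gives $P=-1$, $R=4+8L$, $\partial_rP=4L-\frac43$ and $\partial_rR=-\frac{16}3$. The relevant parts of the RG equations \cite{MV} are
\begin{equation}
\frac{dM^2}{d\ln Q^2}=\frac32\kappa a^2-4\eta M_3^2,\qquad
\frac{da}{d\ln Q^2}=\eta a(4\rho-2),\qquad
\frac{d\lambda}{d\ln Q^2}=6\kappa y_{\rm SM}^2\lambda .
\end{equation}
Here $M^2$ is the mean of $m_Q^2$ and $m_U^2$, since their splitting does not contribute at this order. The terms of order $\alpha\eta$ and $\alpha\eta\rho$ require
\begin{align}
\partial_Lc_6/C_F&=3P+\tfrac32\partial_rP+6=1+6L,\nonumber\\
\partial_Lc_5/C_F&=3R+\tfrac32(\partial_rR+\partial_LR)+24\left(1+\tfrac32L\right)+6=46+60L .
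\end{align}
Both agree with Eqs.~(\ref{eq:c6}) and (\ref{eq:c5}), whose logarithms came directly from the integrals. This test does not constrain the constant terms.

\section{How large is the effect?}

Take the round values $h_t=0.8$ and $g_3=1$, suitable for stops of a few TeV, and $Q=M$. Then $\kappa^3h_t^6g_3^2\simeq6.7\times10^{-8}$. At $x_t=\pm\sqrt6$ the two new terms give $\delta\lambda\simeq2.0\times10^{-4}$ and $1.0\times10^{-4}$, respectively.

Ignoring the running below $M$, $\delta m_h=v^2\delta\lambda/2m_h$. The Higgs mass rises by about 50 MeV for positive mixing and 25 MeV for negative mixing. At $x_t=3$ the shift is about 160 MeV, a little more than the experimental error.

For comparison, Ref.~\cite{KS} finds roughly 500 MeV at $x_t\approx3$ from the $x_t^7$ term that appears when SM couplings are used. The two leading terms in the MSSM parametrization are smaller, which supports the use of that parametrization at large mixing.

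These numbers are not an estimate of the whole $y_t^6g_3^2$ correction. The terms of order $x_t^4$ and below involve the Higgsinos and the heavy Higgs doublet. At $x_t^2=6$ they could be comparable in size and of either sign.

\section{Conclusion}

The three-loop Yukawa--QCD matching condition for the Higgs quartic has a simple structure at its two highest powers of the squark trilinears. Only squarks, quarks, the light Higgs doublet and the QCD gauge multiplet take part. All the graphs reduce to integrals of one-loop functions and a single two-mass tetrahedron. Equation (\ref{eq:master}) gives the answer for any heavy squark spectrum, and Eq.~(\ref{eq:result}) can be added directly to a calculation that matches in terms of MSSM parameters.

For degenerate masses both new coefficients are positive. At maximal mixing they raise the Higgs mass by tens of MeV, too little to change the conclusion that 125 GeV calls for heavy stops. Completing this order will require the five lower coefficients, which remain to be calculated.

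\end{document}
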